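\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\bfG{{\mathbf G}}
\newcommand\bfM{{\mathbf M}}
\newcommand\bfP{{\mathbf P}}
\newcommand\bfB{{\mathbf B}}
\newcommand\bfT{{\mathbf T}}
\newcommand\bfU{{\mathbf U}}
\newcommand\bfX{{\mathbf X}}
\newcommand\calB{{\mathcal B}}
\newcommand\calC{{\mathcal C}}
\newcommand\calD{{\mathcal D}}
\newcommand\calF{{\mathcal F}}
\newcommand\calO{{\mathcal O}}
\newcommand\calP{{\mathcal P}}
\newcommand\calR{{\mathcal R}}
\newcommand\calV{{\mathcal V}}
\newcommand\grg{{\mathfrak g}}
\newcommand\grm{{\mathfrak m}}
\newcommand\grp{{\mathfrak p}}
\newcommand\grq{{\mathfrak q}}
\newcommand\gru{{\mathfrak u}}
\newcommand\alp{\alpha}
\newcommand\lam{\lambda}
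\newcommand\Lam{\Lambda}
\newcommand\Gam{\Gamma}
\newcommand\Sig{\Sigma}
\newcommand\del{\delta}
\newcommand\eps{\varepsilon}
\newcommand\oP{{\overline P}}
\newcommand\oQ{{\overline Q}}
\newcommand\oR{{\overline R}}
\newcommand\opsi{{\overline\psi}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\id{\operatorname{id}}
\newcommand\ab{\mathrm{ab}}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Normalized intertwining operators and Fourier inversion]
{Normalized intertwining operators and Fourier inversion on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field, and let
$P,Q$ be parabolic subgroups with a common Levi component. Braverman and Kazhdan
normalized the Radon transform from $G/[P,P]$ to $G/[Q,Q]$ by means of a principal
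$sl_2$-triple in the dual Levi, and obtained a transitive system of unitary
operators. We give a short proof of their theorem. It rests on two applications of
Fourier inversion in one variable, and quotes nothing from the representation
theory of $p$-adic groups. The main point is that crossing a wall and coming back
moves a normalizing factor one step down its $sl_2$-string. We also determine a
sign which is missing from the original composition law, and remove it
canonically.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}\label{SS:notation}
We work over a non-archimedean local field $F$ with ring of integers $\calO$,
uniformizer $\varpi$ and $|\varpi|=q^{-1}$. Boldface letters stand for varieties
and ordinary letters for their $F$-points. Locally constant compactly supported
functions on $X$ form the space $\calC_c(X)$. Fix a non-trivial additive character
$\psi$ of $F$ and the self-dual measure $dt$. For $\phi\in\calC_c(F)$ the function
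$\widehat\phi(x)=\int\phi(t)\psi(tx)\,dt$ lies in $\calC_c(F)$, and
\begin{equation}\label{E:inversion}
\int_F\widehat\phi(x)\psi(xy)\,dx=\phi(-y).
\end{equation}

Let $\bfG$ be a split connected reductive group and $\bfM$ a Levi subgroup. Choose
a split maximal torus and a Borel subgroup $\bfT\subset\bfB_M\subset\bfM$, and let
$\rho_M$ be half the sum of the roots of $\bfB_M$. Put $\bfM'=[\bfM,\bfM]$ and
$\bfT'=\bfT\cap\bfM'$. We write $A$ for the group of $F$-points of
$\bfM^\ab=\bfM/\bfM'$ and $\Lam$ for the cocharacter lattice of $\bfM^\ab$. Since
$\bfT'$ is a split torus, $A=T/T'$.

For a parabolic subgroup $\bfP\supset\bfT$ let $\bfU_P$ be its unipotent radical,
$\Sig_P$ the set of roots of $\bfU_P$, and $\oP$ the opposite parabolic. Put
$\del_P(t)=\prod_{\alp\in\Sig_P}|\alp(t)|$. The parabolic subgroups with Levi
component $M$ form a finite set $\calP(M)$. For $P\in\calP(M)$ let
$\bfX_P=\bfG/[\bfP,\bfP]$. Then $X_P=G/M'U_P$ is a principal $A$-bundle over the
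compact space $G/P$.

To normalize measures we fix a Chevalley system. Thus for every root $\alp$ we have
a parametrization $x_\alp$ of the root subgroup $U_\alp$, and a homomorphism
$\iota_\alp:SL_2\to\bfG$ taking $\mat1t01$, $\mat10t1$, $\mat t00{t^{-1}}$ to
$x_\alp(t)$, $x_{-\alp}(t)$, $\alp^\vee(t)$. Every unipotent group below is the
product of its root subgroups in any order. The product of the measures $dt$ is a
Haar measure on it, independent of the order, and we always use this measure. We fix
Haar measures on $G$ and $M'$ and give $X_P$ the quotient measure.

\subsection{The theorem of \cite{BK}}
The group $G\times A$ acts unitarily on $L^2(X_P)$. Here $G$ acts by left
translations, and the class $a\in A$ of $t\in T$ acts by
$(af)(g)=\del_P(t)^{1/2}f(gt)$. The following result of Braverman and Kazhdan is
Theorem 1.4 of \cite{BK}. They assume that the derived group of $\bfG$ is simply
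connected; we shall not need this.

\begin{Thm}\label{T:existence}
There are canonical unitary $G\times A$-equivariant isomorphisms
$$
\calF^\natural_{P,Q,\psi}:L^2(X_P)\to L^2(X_Q),\qquad P,Q\in\calP(M),
$$
such that $\calF^\natural_{P,P,\psi}=\id$ and
$\calF^\natural_{Q,R,\psi}\circ\calF^\natural_{P,Q,\psi}=\calF^\natural_{P,R,\psi}$
for all $P,Q,R\in\calP(M)$.
\end{Thm}

\subsection{The formula and the principal nilpotent}\label{SS:formula}
The substance of the theorem is an explicit formula, which has two ingredients. The
first is the Radon transform
\begin{equation}\label{E:radon}
\calR_{P,Q}f(g)=\int_{U_Q\cap U_\oP}f(gu)\,du,\qquad f\in\calC_c(X_P).
\end{equation}
The integrand has compact support, because $U_\oP$ embeds in $X_P$ as a closed
subset. (Indeed, $[\bfP,\bfP]$ has no non-trivial characters, so it is the
stabilizer of a vector in a representation of $\bfG$; and orbits of unipotent groups
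on affine varieties are closed. See \cite[5.1, 4.10]{Bo}.) The integral may also be
taken over $M'U_Q/M'(U_P\cap U_Q)$, so $\calR_{P,Q}f$ is a function on $X_Q$.

The second ingredient is built from the operators
\begin{equation}\label{E:gamma}
\Gam(\lam,s)f=\int_F\psi(t)|t|^s\,\lam(t)f\,dt,\qquad 0\ne\lam\in\Lam,
\end{equation}
which give the action of the distributions $\lam_!(\psi(t)|t|^sdt)$ on $A$. Suppose
that $f$ is fixed by an open subgroup of $A$. Then the shell $|t|=q^n$ contributes
zero for large $n$, since $\psi$ has integral zero over $t(1+\varpi^m\calO)$ when
$m$ is fixed and $|t|$ is large. If moreover $f\in L^2(X_Q)$ and $s\ge0$, the
integral over the remaining shells converges in $L^2(X_Q)$. The resulting operators
on such vectors commute.

For a root $\alp$ which is not a root of $\bfM$, let $\lam_\alp\in\Lam$ be the image
of $\alp^\vee$ and put $s_\alp=\la\rho_M,\alp^\vee\ra$. The $\lam_\alp$ with
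$\alp\in\Sig_P$ lie in an open half-space; in particular they are non-zero. Let
$\grm^\vee\subset\grg^\vee$ be the Langlands dual Lie algebras. The torus $A^\vee$
dual to $\bfM^\ab$ is the connected center of $M^\vee$. Take a principal
$sl_2$-triple $(e,h,e_-)$ in $\grm^\vee$; after conjugation, $h=2\rho_M$. Then the
pair $(A^\vee,h)$ acts on the root space of $\alp^\vee$ with weight
$(\lam_\alp,2s_\alp)$.

Let $S$ be an intersection of some of the sets $\Sig_P$, $P\in\calP(M)$. The sum
$\grg^\vee_S$ of the corresponding root spaces is stable under $M^\vee$. Let $E(S)$
be the multiset of pairs $(\lam,s)$ such that $(\lam,2s)$ is a weight of
$(A^\vee,h)$ on the space $(\grg^\vee_S)^e$ of highest weight vectors. All these $s$
are non-negative. Put
$$
\eta_S=\prod_{(\lam,s)\in E(S)}\Gam(\lam,s),\qquad
\eps_S=\prod_{(\lam,s)\in E(S)}\lam(-1)\in A.
$$
For $S=\Sig_{P,Q}:=\Sig_P\cap\Sig_\oQ$ we have
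$\grg^\vee_S\simeq\gru_\grp^\vee/\gru_\grp^\vee\cap\gru_\grq^\vee$. In this case
$\eta_S$ is the action of the distribution $\eta_{P,Q,\psi}$ of \cite{BK}, and we
denote it by the same symbol. Here is Theorem 1.6 of \cite{BK}, with the composition
law made precise.

\begin{Thm}\label{T:formula}
Let $\calC_c^0(X_P)$ consist of all $f\in\calC_c(X_P)$ such that
$\calR_{P,Q}f\in\calC_c(X_Q)$ for every $Q\in\calP(M)$.
\begin{enumerate}
\item The space $\calC_c^0(X_P)$ is dense in $L^2(X_P)$.
\item The map $f\mapsto\eta_{P,Q,\psi}(\calR_{P,Q}f)$ on $\calC_c^0(X_P)$ extends to
a unitary $G\times A$-equivariant isomorphism
$\calF_{P,Q,\psi}:L^2(X_P)\to L^2(X_Q)$.
\item We have $\calF_{P,P,\psi}=\id$ and
$$
\calF_{Q,R,\psi}\circ\calF_{P,Q,\psi}=\eps_S\,\calF_{P,R,\psi},
\qquad S=\Sig_P\cap\Sig_\oQ\cap\Sig_R .
$$
\item Replace $\psi$ by $\operatorname{Re}\psi+\operatorname{Im}\psi$ in every
factor of $\eta_{P,Q,\psi}$. The resulting operators $\calF^\natural_{P,Q,\psi}$
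satisfy Theorem \ref{T:existence}.
\end{enumerate}
\end{Thm}

These operators depend only on $\psi$ and on the normalization of measures. From now
on the subscript $\psi$ is dropped.

\subsection{Example}
Let $\bfG=SL_2$, and let $P$ and $Q$ be the upper and lower triangular subgroups.
The first column $v$ and the second column $w$ identify $X_P$ and $X_Q$ with
$F^2\setminus\{0\}$. The value of $\calF_{P,Q}f$ at the identity is
$$
\iint\psi(t)|t|f(t,ty)\,dy\,dt=\iint\psi(t)f(t,y)\,dy\,dt .
$$
By equivariance, $\calF_{P,Q}$ has kernel $\psi(\det(v,w))$. The same computation
gives the same kernel for $\calF_{Q,P}$. Hence
$\calF_{Q,P}\calF_{P,Q}f(v)=f(-v)$.

So the factor $\eps_S$, which is absent from the statement in \cite{BK}, cannot be
omitted from (3). (The proof in \cite[\S4]{BK} does use $\opsi$ for inverse
operators.) Part (4) restores the exact composition law without any further choice.
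Another way to restore it, using only $\psi$ and $\opsi$, is given in
\ref{SS:signs}.

\subsection{The method}
The proof in \cite{BK} starts from the Gelfand--Graev operators on $L^2(G/U_B)$ and
the theorem of \cite{K} that they are well defined. It pushes them down to auxiliary
unitary operators between the spaces $L^2(X_P)$, and then divides by a distribution
whose unitarity is proved separately. It also develops a calculus of distributions
on tori, and obtains the dense subspace from the generic invertibility of
intertwining operators between induced representations.

We use neither these quoted results nor the auxiliary unitary operators. We regard a
function on $X_P$ as a function on $G$, and integrate it over one root subgroup at a
time. For Borel subgroups $B,B'$ separated by the wall of a single root $\alp$,
formula \eqref{E:inversion} gives
$$
\calR_{B',B}\circ\Gam(\lam_\alp,s_\alp)\circ\calR_{B,B'}=\Gam(\lam_\alp,s_\alp-1).
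$$
A trip from $P$ to $Q$ and back therefore lowers each factor $\Gam(\lam,s)$ of
$\eta_{P,Q}$ through its whole string $s,s-1,\dots,-s$, and leaves
$\Gam(\lam,-1-s)$. By \eqref{E:inversion} again, this is the inverse of the adjoint
of $\Gam(\lam,s)$, and unitarity follows. One difference operator for each integral
keeps all supports compact, so no analytic continuation occurs. The Borel case is
proved along with the others.

\subsection{Earlier work}
Apart from their arrangement, most of the ingredients are known. From \cite{BK} we
keep the comparison of the inverse with the adjoint. The cancellation along
$sl_2$-strings is also the mechanism behind Corollary 2.8 there. Reduction to rank
one goes back to Gindikin and Karpelevich \cite{GiK}, and Proposition \ref{P:three}
is a version of the usual product formula for intertwining operators
\cite[IV.3]{Wal}. Clearing denominators by $1-\alp^\vee(\varpi)$ belongs to the
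algebraic treatment of these operators which, following Bernstein, is given for
Iwahori-invariant vectors in \cite[\S\S1.10--1.14]{HKP}. Lemma \ref{L:gamma}(2) is a
form of Tate's local functional equation (cf.\ \cite[Lemma 2.6]{BK}), and Lemma
\ref{L:wall}(2) is a form of Radon inversion in the plane (cf.\ \cite{Wang} and
\cite[Lemma 2.10]{BK}). The kernel $\operatorname{Re}\psi+\operatorname{Im}\psi$ is
Hartley's \cite{Ha}.

For $M=T$, Gurevich and Kazhdan \cite{GuK} construct the Weyl group action, also for
quasi-split groups, by means of the Whittaker map; their test functions are close to
ours. Shahidi \cite{Sh} compares the normalization of \cite{BK} with that of the
doubling method. For maximal parabolic subgroups, \cite{GL,GHL,Hs} study the
transforms on Schwartz spaces, a finer question which we do not address.

\subsection{Contents}
Section \ref{S:gamma} introduces the function spaces and treats the operators
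$\Gam(\lam,s)$. Section \ref{S:borel} contains the computation for one wall and the
resulting formula for $\calR_{Q,R}\circ\calR_{P,Q}$. Both theorems are deduced in
Section \ref{S:proof}.

\section{The operators $\Gam(\lam,s)$}\label{S:gamma}

\subsection{The spaces $\calV_B$}\label{SS:spaces}
Let $\calB$ be the set of Borel subgroups of $G$ containing $B_M$. For $B\in\calB$
let $T$ act on functions on $G/U_B$ by
$$
(tf)(g)=\del_B(t)^{1/2}\,|(2\rho_M)(t)|^{-1/2}f(gt).
$$
Let $\calC_B$ consist of the functions fixed by $T'$ and by some open subgroup of
$G\times T$. This is a $G\times A$-module. Define a submodule
$$
\calV_B=\{f\in\calC_B\mid a\mapsto(af)(g)\text{ has compact support in $A$ for every
}g\in G\}.
$$
All the functions $af$ are fixed by the same open subgroup of $G$. So if
$f\in\calV_B$ and $\Omega\subset G$ is compact, then
\begin{equation}\label{E:support}
(af)|_\Omega=0\quad\text{for all $a$ outside a compact subset of $A$.}
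\end{equation}
For $P\in\calP(M)$ put $B(P)=B_MU_P\in\calB$. Since $X_P/A=G/P$ is compact,
\begin{equation}\label{E:cc}
\calC_c(X_P)=\{f\in\calV_{B(P)}\mid f\text{ is right $M'$-invariant}\},
\end{equation}
and the two actions of $A$ on this space agree.

\subsection{Rational maps}
Let $\calD$ be the complex group algebra of the lattice
$\{\lam(\varpi)\mid\lam\in\Lam\}\subset A$. It is a ring of Laurent polynomials,
hence a domain. A \emph{rational map} $V\dashrightarrow V'$ of $A$-modules is an
$A$-map $DV\to V'$, for some non-zero $D\in\calD$. We write $L_1\doteq L_2$ if two
rational maps agree on $DV$ for some non-zero $D$. If $L:DV\to V'$ and
$L':D'V'\to V''$ are rational maps, then $L(DD'V)\subset D'V'$. So rational maps can
be composed, and composition respects $\doteq$.

\begin{Lem}\label{L:dense}
A non-zero $D\in\calD$ is injective on $L^2(X_P)$, and $D\calC_c(X_P)$ is dense in
$L^2(X_P)$.
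\end{Lem}

\begin{proof}
The lattice acts freely and properly on $X_P$. A measurable fundamental domain $Y$
identifies $L^2(X_P)$ with $\ell^2(\Lam;L^2(Y))$. Fourier series turn $D$ into
multiplication by a non-zero trigonometric polynomial, whose zeros form a null set.
Hence $D$ is bounded, injective and has dense range.
\end{proof}

\subsection{Arbitrary exponents}
Let $0\ne\lam\in\Lam$ and $s\in\mathbb R$. The map $\lam:F^\times\to A$ is proper.
So for $f\in\calV_B$ the integrand in \eqref{E:gamma}, evaluated at any $g\in G$,
lies in $\calC_c(F^\times)$. This defines a $G\times A$-map
$\Gam(\lam,s):\calV_B\to\calC_B$. For $s\ge0$ and $f\in\calC_c(X_Q)$ it agrees with
the operator of \ref{SS:formula}.

\begin{Lem}\label{L:gamma}
\begin{enumerate}
\item On every $A$-submodule $V$ of a space $\calV_B$, the operator $\Gam(\lam,s)$
defines a rational map $V\dashrightarrow V$. It commutes, in the sense of $\doteq$,
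with all rational maps between such submodules.
\item $\Gam(-\lam,-1-s)\,\Gam(\lam,s)\doteq\lam(-1)$. In particular $\Gam(\lam,s)$
is invertible as a rational map.
\item For $f,f'\in\calC_c(X_Q)$ we have
$\la\Gam(\lam,s)f,f'\ra=\la f,\lam(-1)\Gam(-\lam,s)f'\ra$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $D=1-q^{-1-s}\lam(\varpi)$. A change of variable gives
$$
\Gam(\lam,s)Df=\int_F\bigl(\psi(t)-\psi(t/\varpi)\bigr)|t|^s\,\lam(t)f\,dt .
$$
The kernel vanishes for small $|t|$, and large shells contribute zero as in
\ref{SS:formula}. So we may integrate over $q^{-n}\le|t|\le q^n$ for any large $n$.
This integral is a finite linear combination of $A$-translates of $f$. Hence it lies
in $V$, and any $A$-map can be moved inside it.

(2) Fix $g$ and put $\phi(t)=|t|^s(\lam(t)f)(g)$, an element of
$\calC_c(F^\times)\subset\calC_c(F)$. Substituting $xt$ for $t$ gives
$$
\bigl(\lam(x)^{-1}\Gam(\lam,s)f\bigr)(g)=|x|^{1+s}\,\widehat\phi(x).
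$$
So the left side of (2), applied to $f$ and evaluated at $g$, is
$\int\psi(x)\widehat\phi(x)\,dx=\phi(-1)=(\lam(-1)f)(g)$.

(3) Since $A$ acts unitarily and $\opsi(t)=\psi(-t)$, both sides equal
$\int\psi(t)|t|^s\la\lam(t)f,f'\ra\,dt$. The double integrals involved are over
compact sets.
\end{proof}

\section{Adjacent Borel subgroups}\label{S:borel}

\subsection{The case of one wall}\label{SS:wall}
Let $B,B'\in\calB$ be \emph{adjacent}, that is,
$\Sig_B\setminus\Sig_{B'}=\{\alp\}$. Then $\alp$ is simple for $B$ and is not a root
of $\bfM$. For $f\in\calC_B$ put
$$
\calR_{B,B'}f(g)=\int_Ff(gx_{-\alp}(y))\,dy,
$$
provided that this converges absolutely for all $g$. The result is right
$U_{B'}$-invariant, because $U_{B'}=U_{-\alp}\ltimes(U_B\cap U_{B'})$. The operation
commutes with $G$. It also commutes with $T$, because
$tx_{-\alp}(y)t^{-1}=x_{-\alp}(\alp(t)^{-1}y)$ and
$\del_B^{1/2}=|\alp|\,\del_{B'}^{1/2}$. In particular $\calR_{B,B'}f\in\calC_{B'}$.

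\begin{Lem}\label{L:wall}
\begin{enumerate}
\item The integral converges for $f\in\calV_B$ and defines a rational map
$\calV_B\dashrightarrow\calV_{B'}$.
\item $\calR_{B',B}\,\calR_{B,B'}\doteq c_\alp$, where
$c_\alp=\Gam(\lam_\alp,s_\alp-1)\,\Gam(\lam_\alp,s_\alp)^{-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\lam=\lam_\alp$ and $s=s_\alp$. For $f\in\calV_B$ and $g\in G$ define a
locally constant function on $F^2\setminus\{0\}$ by $f_g(w)=f(g\,\iota_\alp(\sigma))$,
where $\sigma\in SL_2(F)$ is any matrix with first column $w$. Since $\alp$ is
simple, $\del_B(\alp^\vee(t))^{1/2}=|t|$. Therefore
\begin{equation}\label{E:homog}
(\lam(t)f)_g(w)=|t|^{1-s}f_g(tw).
\end{equation}
Together with \eqref{E:support} for $\Omega=g\,\iota_\alp(SL_2(\calO))$, this shows
that $f_g\in\calC_c(F^2\setminus\{0\})\subset\calC_c(F^2)$.

(1) It follows that $\calR_{B,B'}f(g)=\int f_g(1,y)\,dy$ converges. For
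$D=1-q^{-s}\lam(\varpi)$, formula \eqref{E:homog} gives
$$
(\calR_{B,B'}Df)(g)=\int_F\bigl(f_g(1,y)-f_g(\varpi,y)\bigr)\,dy .
$$
The matrix $\mat1z01$ with $z=(\varpi-1)/y$ takes $(1,y)$ to $(\varpi,y)$, and it
fixes $f_g$ when $z$ is small. So the integrand vanishes for $|y|>C$, where $C$
depends only on $g$ and on the stabilizer of $f$ in $G$. The same $C$ serves for all
$af$. Thus $(a\calR_{B,B'}Df)(g)$ involves only the values of $af$ on a compact set
independent of $a$. By \eqref{E:support}, $\calR_{B,B'}Df\in\calV_{B'}$.

(2) The first column of $\mat1x01\mat10y1$ is $(1+xy,y)$. Using \eqref{E:homog} and
then substituting $v=ty$, $u=t+xv$, we find
\begin{align*}
\bigl(\Gam(\lam,s)\calR_{B,B'}f\bigr)(gx_\alp(x))
&=\iint\psi(t)|t|\,f_g(t+txy,ty)\,dy\,dt\\
&=\iint\psi(u-xv)f_g(u,v)\,du\,dv=\widehat\phi(-x),
\end{align*}
where $\phi(v)=\int\psi(u)f_g(u,v)\,du$. To apply $\calR_{B',B}$ is to integrate
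over $x$. By \eqref{E:inversion} and \eqref{E:homog} the result is
$$
\phi(0)=\int\psi(u)f_g(u,0)\,du=\int\psi(u)|u|^{s-1}(\lam(u)f)(g)\,du .
$$
Hence $\calR_{B',B}\,\Gam(\lam,s)\,\calR_{B,B'}\doteq\Gam(\lam,s-1)$, and Lemma
\ref{L:gamma} gives (2).
\end{proof}

\subsection{The general case}\label{SS:chains}
For $P\in\calP(M)$, $B\in\calB$ and $f\in\calC_c(X_P)$ put
$$
\calR_{P,B}f(g)=\int_{U_B\cap U_\oP}f(gu)\,du .
$$
The integrand has compact support, as in \eqref{E:radon}. Clearly
$\calR_{P,B(Q)}=\calR_{P,Q}$ and $\calR_{P,B(P)}=\id$. Suppose that
$\Sig_B\setminus\Sig_{B'}=\{\alp\}$ with $\alp\in\Sig_P$. Then
$U_{B'}\cap U_\oP=U_{-\alp}\cdot(U_B\cap U_\oP)$, and Fubini's theorem gives
\begin{equation}\label{E:fubini}
\calR_{P,B'}=\calR_{B,B'}\,\calR_{P,B}\qquad(\alp\in\Sig_P).
\end{equation}

Any $B_0,B_n\in\calB$ are joined by a \emph{minimal chain} $B_0,B_1,\dots,B_n$:
consecutive terms are adjacent, and the roots lost at the successive steps are those
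of $\Sig_{B_0}\setminus\Sig_{B_n}$, each taken once. (Follow a generic segment
between the two Weyl chambers.) No root of $\bfM$ is lost, so the chain stays in
$\calB$.

If $B_0=B(P)$, every lost root lies in $\Sig_P$. By \eqref{E:fubini},
\begin{equation}\label{E:chain}
\calR_{P,B_n}=\calR_{B_{n-1},B_n}\cdots\calR_{B_0,B_1}\quad\text{on }\calC_c(X_P).
\end{equation}
Hence every $\calR_{P,B}$ commutes with $G\times A$, and by Lemma \ref{L:wall}(1) it
defines a rational map $\calC_c(X_P)\dashrightarrow\calV_B$. By \eqref{E:cc},
$\calR_{P,Q}$ defines a rational map $\calC_c(X_P)\dashrightarrow\calC_c(X_Q)$.

\begin{Prop}\label{P:three}
For $P,Q,R\in\calP(M)$ and $S=\Sig_P\cap\Sig_\oQ\cap\Sig_R$ we have
$$
\calR_{Q,R}\,\calR_{P,Q}\doteq\Bigl(\prod_{\beta\in S}c_\beta\Bigr)\calR_{P,R}.
$$
\end{Prop}

\begin{proof}
Take a minimal chain from $B_0=B(Q)$ to $B_n=B(R)$, and let $\beta_k$ be the root
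gained at the $k$-th step. These roots enumerate $\Sig_\oQ\cap\Sig_R$. We claim that
$$
\calR_{B_{k-1},B_k}\,\calR_{P,B_{k-1}}\doteq
\begin{cases}
\calR_{P,B_k}&\text{if }\beta_k\notin\Sig_P,\\
c_{\beta_k}\calR_{P,B_k}&\text{if }\beta_k\in\Sig_P.
\end{cases}
$$
In the first case $-\beta_k\in\Sig_P$, and this is \eqref{E:fubini}. In the second
case \eqref{E:fubini} gives
$\calR_{P,B_{k-1}}=\calR_{B_k,B_{k-1}}\calR_{P,B_k}$, and Lemma \ref{L:wall}(2)
applies. Now factor $\calR_{Q,R}$ by \eqref{E:chain}, and apply its factors one at a
time to $\calR_{P,B_0}=\calR_{P,Q}$.
\end{proof}

\section{Proof of Theorem \ref{T:existence} and Theorem \ref{T:formula}}
\label{S:proof}

\begin{Lem}\label{L:string}
Let $S$ be an intersection of some of the sets $\Sig_P$. Then $E(-S)$ consists of
the pairs $(-\lam,s)$ with $(\lam,s)\in E(S)$, and
$$
\eta_{-S}\,\eta_S\prod_{\beta\in S}c_\beta\doteq\eps_S .
$$
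\end{Lem}

\begin{proof}
Decompose $\grg^\vee_S$ into irreducible $A^\vee\times sl_2$-modules. This splits
the multiset $\{(\lam_\beta,s_\beta)\mid\beta\in S\}$ into strings
$$
(\lam,s),\ (\lam,s-1),\ \dots,\ (\lam,-s),
$$
one for each $(\lam,s)\in E(S)$. Negation turns this string into the string of
$(-\lam,s)$. A module is determined by its weights, so the first claim follows. The
product of the $c_\beta$ over the string telescopes to
$\Gam(\lam,-1-s)\,\Gam(\lam,s)^{-1}$. Multiplying by $\Gam(-\lam,s)\,\Gam(\lam,s)$
leaves $\Gam(-\lam,s)\,\Gam(\lam,-1-s)$, which is $\lam(-1)$ by Lemma
\ref{L:gamma}(2).
\end{proof}

\subsection{Density and composition}
The set $\calP(M)$ is finite. So by \ref{SS:chains} the space $\calC_c^0(X_P)$
contains $D\calC_c(X_P)$ for some $D\ne0$, and Lemma \ref{L:dense} gives Theorem
\ref{T:formula}(1).

For the moment regard $\calF_{P,Q}=\eta_{P,Q}\calR_{P,Q}$ as a rational map
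$\calC_c(X_P)\dashrightarrow\calC_c(X_Q)$. Clearly $\calF_{P,P}=\id$. Given $P,Q,R$,
put
$$
S=\Sig_P\cap\Sig_\oQ\cap\Sig_R,\qquad
S_1=\Sig_P\cap\Sig_\oQ\cap\Sig_\oR,\qquad
S_2=\Sig_P\cap\Sig_Q\cap\Sig_\oR .
$$
Then $\Sig_{P,Q}=S\sqcup S_1$, $\Sig_{Q,R}=(-S)\sqcup S_2$ and
$\Sig_{P,R}=S_1\sqcup S_2$. Therefore
\begin{equation}\label{E:multisets}
E(\Sig_{P,Q})\sqcup E(\Sig_{Q,R})=E(\Sig_{P,R})\sqcup E(S)\sqcup E(-S).
\end{equation}
Lemma \ref{L:gamma}(1), Proposition \ref{P:three} and Lemma \ref{L:string} now give
\begin{equation}\label{E:cocycle}
\calF_{Q,R}\,\calF_{P,Q}\doteq
\eta_{P,R}\,\eta_{-S}\,\eta_S\Bigl(\prod_{\beta\in S}c_\beta\Bigr)\calR_{P,R}
\doteq\eps_S\,\calF_{P,R}.
\end{equation}

\subsection{Unitarity}
For $f\in\calC_c(X_P)$ and $f'\in\calC_c(X_Q)$ we have
$$
\la\calR_{P,Q}f,f'\ra=\int_{G/M'(U_P\cap U_Q)}f(g)\overline{f'(g)}\,dg
=\la f,\calR_{Q,P}f'\ra .
$$
This is integration in stages. All the groups involved are unimodular, and the
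middle integral converges absolutely because $\calR_{P,Q}|f|$ is locally constant.

Put $\eps=\eps_{\Sig_{P,Q}}$, and note that $\Sig_{Q,P}=-\Sig_{P,Q}$. Move the
factors of $\eta_{P,Q}$ across the inner product one at a time by Lemma
\ref{L:gamma}(3). By the first claim of Lemma \ref{L:string} they become
$\eps\,\eta_{Q,P}$. Thus for a suitable $D\ne0$,
$$
\la\calF_{P,Q}f,f'\ra=\la f,\eps\,\calF_{Q,P}f'\ra,
\qquad f\in D\calC_c(X_P),\quad f'\in D\calC_c(X_Q).
$$
By \eqref{E:cocycle} with $R=P$, we may also assume that
$\calF_{Q,P}\calF_{P,Q}=\eps$ on $D\calC_c(X_P)$. For $f\in D^2\calC_c(X_P)$ we can
take $f'=\calF_{P,Q}f$, and we obtain
$$
\|\calF_{P,Q}f\|^2=\la f,\eps^2f\ra=\|f\|^2 .
$$
The space $D^2\calC_c(X_P)$ is dense and stable under $G\times A$. So $\calF_{P,Q}$
extends from it to an equivariant isometry $L^2(X_P)\to L^2(X_Q)$. By Lemma
\ref{L:dense} and continuity, \eqref{E:cocycle} holds for these extensions. In
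particular $\calF_{P,Q}\calF_{Q,P}$ is invertible, so $\calF_{P,Q}$ is onto.

It remains to see that the extension is given by the stated formula for every
$f\in\calC_c^0(X_P)$. The difference $\calF_{P,Q}f-\eta_{P,Q}(\calR_{P,Q}f)$ lies in
$L^2(X_Q)$ and is killed by $D^2$. It vanishes by Lemma \ref{L:dense}. This proves
Theorem \ref{T:formula}(2) and (3).

\subsection{Removing the sign}\label{SS:signs}
Replacing $\psi$ by $\opsi$ in \eqref{E:gamma} multiplies $\Gam(\lam,s)$ by
$\lam(-1)$. Hence replacing $\psi$ by
$\operatorname{Re}\psi+\operatorname{Im}\psi=\frac{1-i}2\psi+\frac{1+i}2\opsi$
multiplies it by
$$
j_\lam=\tfrac{1-i}2+\tfrac{1+i}2\,\lam(-1).
$$
This operator acts by $1$ and $-i$ on the $(+1)$- and $(-1)$-eigenspaces of the
unitary involution $\lam(-1)$. So it is unitary, and $j_\lam j_{-\lam}=\lam(-1)$.

Let $j_{P,Q}$ be the product of the $j_\lam$ over $(\lam,s)\in E(\Sig_{P,Q})$. Then
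$\calF^\natural_{P,Q}=j_{P,Q}\calF_{P,Q}$ is a unitary equivariant isomorphism, and
$\calF^\natural_{P,P}=\id$. By \eqref{E:multisets} and Lemma \ref{L:string},
$j_{Q,R}\,j_{P,Q}=\eps_S\,j_{P,R}$. Therefore
$$
\calF^\natural_{Q,R}\circ\calF^\natural_{P,Q}=\eps_S^2\,\calF^\natural_{P,R}
=\calF^\natural_{P,R}.
$$
This proves Theorem \ref{T:formula}(4) and Theorem \ref{T:existence}. \qed

\medskip
\noindent
{\it Remark.} One may instead fix $P_0\in\calP(M)$, keep $\psi$ in the factors
$\Gam(\lam,s)$ with $\lam\in\{\lam_\alp\mid\alp\in\Sig_{P_0}\}$, and use $\opsi$ in
the others. Then one of $j_\lam,j_{-\lam}$ is $1$ and the other is $\lam(-1)$, so the
same argument applies. This gives a transitive system in which all the operators
$\calF_{P_0,Q}$ are unchanged.

\begin{thebibliography}{HKP}

\bibitem[Bo]{Bo}
A.~Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts in Math. {\bf 126},
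Springer, 1991.

\bibitem[BK]{BK}
A.~Braverman and D.~Kazhdan, {\it Normalized intertwining operators and nilpotent
elements in the Langlands dual group}, Mosc. Math. J. {\bf 2} (2002), 533--553.
Statements are numbered as in the arXiv version.

\bibitem[GHL]{GHL}
J.~R.~Getz, C.-H.~Hsu and S.~Leslie, {\it Harmonic analysis on certain spherical
varieties}, arXiv:2103.10261.

\bibitem[GL]{GL}
J.~R.~Getz and B.~Liu, {\it A refined Poisson summation formula for certain
Braverman--Kazhdan spaces}, arXiv:1707.06091.

\bibitem[GiK]{GiK}
S.~G.~Gindikin and F.~I.~Karpelevich, {\it Plancherel measure for symmetric
Riemannian spaces of non-positive curvature}, Dokl. Akad. Nauk SSSR {\bf 145}
(1962), 252--255.

\bibitem[GuK]{GuK}
N.~Gurevich and D.~Kazhdan, {\it Fourier transforms on the basic affine space of a
quasi-split group}, arXiv:1912.07071.

\bibitem[HKP]{HKP}
T.~J.~Haines, R.~E.~Kottwitz and A.~Prasad, {\it Iwahori--Hecke algebras},
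J. Ramanujan Math. Soc. {\bf 25} (2010), 113--145; arXiv:math/0309168.

\bibitem[Ha]{Ha}
R.~V.~L.~Hartley, {\it A more symmetrical Fourier analysis applied to transmission
problems}, Proc. IRE {\bf 30} (1942), 144--150.

\bibitem[Hs]{Hs}
C.-H.~Hsu, {\it Asymptotics of Schwartz functions}, arXiv:2112.02403.

\bibitem[K]{K}
D.~Kazhdan, {\it ``Forms'' of the principal series for $GL_n$}, in: Functional
analysis on the eve of the 21st century, Vol.~1, Progr. Math. {\bf 131},
Birkh\"auser, 1995.

\bibitem[Sh]{Sh}
F.~Shahidi, {\it On generalized Fourier transforms for standard $L$-functions} (with
an appendix by W.-W.~Li), arXiv:1710.06841.

\bibitem[Wal]{Wal}
J.-L.~Waldspurger, {\it La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu {\bf 2} (2003), 235--333.

\bibitem[Wan]{Wang}
J.~Wang, {\it Radon inversion formulas over local fields}, arXiv:1503.04095.

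\end{thebibliography}

\end{document}
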